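\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Qs}{\mathcal{Q}\mathit{sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Flag enumeration and Hopf subalgebras]{Flag enumeration and the Hopf subalgebras of quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spaces of quasi-symmetric functions are spanned by the flag $f$-vectors of a class of graded posets closed under intervals and products. Over $\QQ$ or $\mathbb{F}_p$, every graded Hopf subalgebra that is nonzero in degree one occurs, and the posets may be taken to be lattices. Over $\Z$ there is exactly one further obstruction, a divisibility condition. Thus the duality between the Billera--Liu algebra of Eulerian posets and the peak algebra, due to Bergeron, Mykytiuk, Sottile and van Willigenburg, is one case of a general correspondence. As an application we define Eulerian posets of order $N$, find all linear relations on their flag $f$-vectors, and show that these vectors span an intersection of higher order peak algebras, whose Hilbert series we compute.
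\end{abstract}

\maketitle

\section{Introduction}

Bayer and Billera~\cite{BaBi} found all linear relations among the flag numbers of Eulerian posets. Ehrenborg~\cite{Eh} encoded the flag numbers of a graded poset in a quasi-symmetric function, and showed that this defines a Hopf morphism to the algebra $\Qs$ of such functions. Billera and Liu~\cite{BiLi} studied the algebra of linear functionals in the flag numbers of Eulerian posets. It is a quotient of the algebra $NC$ of noncommutative symmetric functions~\cite{GKal}, the Hopf dual of $\Qs$.

Bergeron, Mykytiuk, Sottile and van Willigenburg~\cite{BMSW} brought these ideas together in their theory of Pieri operators. They proved that, over $\QQ$, the Billera--Liu algebra is dual to Stembridge's peak algebra~\cite{Stem}. Billera, Hsiao and van Willigenburg~\cite{BHW} found dual bases for this pairing. Aguiar, Bergeron and Sottile~\cite{ABS} explained it through characters and odd subalgebras; see~\cite{AvW} for the dual form of their theory. There are versions for posets whose short intervals are Eulerian~\cite{Eh2}, for multigraded posets~\cite{HK}, and for the ring of polytopes~\cite{BE}. In the same way, the symmetric functions correspond to locally rank-symmetric posets~\cite{St}.

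Any class of graded posets closed under intervals and products gives a Hopf subalgebra of $\Qs$, dual to its algebra of flag functionals. We prove the converse. Over $\QQ$ or $\mathbb{F}_p$, every Hopf subalgebra that is nonzero in degree one comes from such a class, and even from a class of lattices. We also characterise the Hopf subalgebras that arise over $\Z$. As far as we know, the earlier spanning theorems concern particular subalgebras and use families of posets special to them, such as polytopes or products of chains. We construct the lattices from the subalgebra itself. They are large, and we make no claim about their topology.

In Section~2 we state the classification and prove that its conditions are necessary. In Section~3 we show how to change the coefficients of a family of Pieri operators by gluing lattices. This is used in Section~4 to complete the proof, with a lemma on comodules left to the appendix.

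Section~5 makes the duality explicit for a family of classes indexed by $N\geq 2$, defined by replacing $-1$ in the Euler relation with a primitive $N$th root of unity. The peak algebra is then replaced by an intersection of duals of the higher order peak algebras of Krob and Thibon~\cite{KT}. The case $N=2$ contains the duality theorem of~\cite{BMSW}.

\section{Hereditary classes and Hopf subalgebras}

Let $\kk$ be one of $\Z$, $\QQ$ or $\mathbb{F}_p$. The Hopf algebra $NC=\kk\langle h_1,h_2,\dots\rangle$ has $\deg h_k=k$ and $\Delta h_k=\sum_{i+j=k}h_i\otimes h_j$, with $h_0=1$. Its graded dual $\Qs$ has the basis $\{M_\alpha\}$, indexed by compositions, dual to the monomials $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_l}$. The coproduct of $M_\alpha$ is given by deconcatenation of $\alpha$. A {\sl Hopf subalgebra} is a graded subalgebra $A\subseteq\Qs$ with $1\in A$ and $\Delta A\subseteq A\otimes A$. Over $\Z$ we do not require $A$ to be a direct summand.

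A {\sl ranked poset} is a finite poset with a strictly increasing function $\rk$ to the nonnegative integers. It is {\sl graded} if it has a least element $\zero$ of rank $0$ and a greatest element $\one$, and every cover raises the rank by one. We write $B_n$ for the Boolean lattice of rank $n$.

A {\sl weighting} $a$ of a ranked poset assigns an integer $a(x,y)$ to each pair $x<y$, and we set $a(x,x)=1$. It defines Pieri operators $x.h_k=\sum a(x,y)\,y$, summed over $y>x$ with $\rk y-\rk x=k$. Their matrix coefficients are the quasi-symmetric functions
\begin{equation}\label{eq:K}
 K^a_{[x,y]}\ =\ \sum_{x=x_0<\dots<x_l=y}\ \prod_{i=1}^l a(x_{i-1},x_i)\;
 M_{(\rk x_1-\rk x_0,\,\dots,\,\rk x_l-\rk x_{l-1})}.
\end{equation}
Weighted posets of this kind are the quasi-graded posets of~\cite{EGR}. The unit weighting $a=1$ gives the rank selection operators, and then~\eqref{eq:K} is Ehrenborg's {\sl flag function} $F_{[x,y]}$. For graded posets, \cite[Theorem~2.2]{BMSW} and its proof give
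\begin{equation}\label{eq:Hopf}
 \Delta K^a_{[x,y]}\ =\ \sum_{x\le z\le y}K^a_{[x,z]}\otimes K^a_{[z,y]},
 \qquad K^{a\otimes b}_{P\times Q}\ =\ K^a_P\,K^b_Q,
\end{equation}
where $a\otimes b$ is the product weighting. In particular $F_{B_n}=M_1^n$.

Call a class $\cP$ of graded posets {\sl hereditary} if it is closed under intervals and Cartesian products and has a member of positive rank. Let $A(\cP)$ be the $\kk$-span of the $F_P$ for $P\in\cP$. Its annihilator $\cJ(\cP)\subseteq NC$ is the ideal of linear relations on the flag numbers of $\cP$. For Eulerian posets, $NC/\cJ(\cP)$ is the Billera--Liu algebra.

\begin{thm}\label{thm:main}
The following are equivalent for a $\kk$-submodule $A$ of $\Qs$.
\begin{enumerate}
\item $A=A(\cP)$ for a hereditary class $\cP$ of graded lattices.
\item $A=A(\cP)$ for a hereditary class $\cP$ of graded posets.
\item $A$ is a Hopf subalgebra containing $M_1$, and, in the case that $\kk=\Z$ and $A_3=\Z M_1^3$, it satisfies
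\begin{equation}\label{eq:div}
 f(h_1^n)\in n!\,\Z\qquad\text{for all $n$ and all $f\in A_n$.}
\end{equation}
\end{enumerate}
\end{thm}

Taking annihilators gives the general form of the duality.

\begin{cor}\label{cor:dual}
Let $\kk$ be $\QQ$ or $\mathbb{F}_p$. The ideals $\cJ(\cP)$ of hereditary classes are exactly the graded Hopf ideals $\cJ$ of $NC$ with $h_1\notin\cJ$. For each such $\cJ$, the Hopf algebra $(NC/\cJ)^*$ is spanned by the flag functions of the graded lattices whose rank selection operators satisfy the relations in $\cJ$.
\end{cor}

Clearly (1) implies (2). We prove here that (2) implies (3), and in Section~4 that (3) implies (1).

\begin{proof}[Proof that {\rm(2)} implies {\rm(3)}]
By~\eqref{eq:Hopf}, $A=A(\cP)$ is a Hopf subalgebra, and it contains $M_1$ since $B_1\in\cP$. Suppose that $\kk=\Z$ and $A_3=\Z M_1^3$. Then $A_2=\Z M_1^2$, as $M_1A_2\subseteq A_3$. The coefficient of $M_n$ in a flag function of degree $n$ is $1$. So a member of $\cP$ of rank $2$ has two middle elements. A member of rank $3$ has three atoms and three coatoms, and is therefore $B_3$.

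Let $P\in\cP$ have rank $n\geq 2$. Let $\sigma_i$ act on the maximal chains of $P$ by changing the element of rank $i$. These involutions satisfy the Coxeter relations, and so give a right action of the symmetric group $S_n$ (compare the local actions of~\cite{St}). Fix a maximal chain $c$. The atom of $cw$ depends only on $w(1)$; call it $a_{w(1)}$. As $cw$ and $cw\sigma_1$ have different atoms, $a_{w(1)}\neq a_{w(2)}$ for every $w$, so $a_1,\dots,a_n$ are distinct. If $c\gamma=c$, then $a_{\gamma(i)}=a_i$ for all $i$, and $\gamma=1$. The action is thus free, and $n!$ divides the number $F_P(h_1^n)$ of maximal chains.
\end{proof}

\begin{example}{\sl Enveloping algebras.}\quad
Over $\QQ$, the Hopf algebra $NC$ is the enveloping algebra of the free Lie algebra with one generator in each positive degree~\cite{GKal}. Let $\mathfrak g$ be any positively graded Lie algebra that has $\mathfrak g_1\neq0$ and is generated by at most one element in each degree. By Corollary~\ref{cor:dual}, $U(\mathfrak g)$ is the algebra of flag functionals of a hereditary class of lattices.
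\end{example}

\begin{example}\label{ex:Z}{\sl Integral spans.}\quad
Let $A$ be a Hopf subalgebra over $\QQ$ with $M_1\in A$ and $\dim A_3\geq2$. Its elements with integer coefficients form a Hopf subalgebra over $\Z$. So each is an integer combination of flag functions of lattices, all of whose intervals have flag functions in $A$.

On the other hand, $u=(M_1^4-M_4)/2$ has integer coefficients and
$$
 \Delta u\ =\ u\otimes1+2M_1^3\otimes M_1+3M_1^2\otimes M_1^2+2M_1\otimes M_1^3+1\otimes u.
$$
Thus $\Z[M_1,u]$ is a Hopf subalgebra. It comes from no hereditary class, since $u(h_1^4)=12$.
\end{example}

\section{Gluing weighted lattices}

In this section and the next, $A$ is a Hopf subalgebra containing $M_1$. A weighting $a$ is {\sl admissible} if $K^a_{[x,y]}\in A$ for all $x\le y$. An {\sl $A$-lattice} is a graded lattice whose unit weighting is admissible. By~\eqref{eq:Hopf}, the $A$-lattices form a hereditary class containing the Boolean lattices.

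Let $x<y$ in a ranked lattice. The {\sl frame} at $(x,y)$ is the subposet $[\zero,x]\cup[y,\one]$, and its {\sl crossing pairs} are the pairs $(u,v)$ with $u\le x$ and $y\le v$. We glue lattices along frames. At $(\zero,\one)$ this is the familiar identification of least and greatest elements, used for example in~\cite{ER}. Related constructions, which replicate a range of ranks, appear in~\cite{BiHe,BaHe}.

\begin{lem}\label{lem:glue}
Let $P$ and $Q$ be ranked lattices whose intersection $E$ is the frame at $(x,y)$ in each, with the same order and ranks. Then the union of the two orders makes $P\cup Q$ a lattice in which every chain lies in $P$ or in $Q$. It is graded if $P$ and $Q$ are.

Let $a$ and $b$ be admissible weightings of $P$ and $Q$ that agree on $[\zero,x]$ and on $[y,\one]$. Let $c$ equal $a+b$ on crossing pairs, and $a$ or $b$ on all other pairs. Then $c$ is admissible, and $K^c_{P\cup Q}=K^a_P+K^b_Q$.
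\end{lem}

\begin{proof}
An element outside $E$ lies above $e\in E$ only if $e\le x$, and below $e$ only if $e\geq y$. Hence the union of the orders is transitive, and $P\setminus E$ and $Q\setminus E$ are mutually incomparable. This gives the claims about chains and gradedness.

The join of $p\in P\setminus E$ and $q\in Q\setminus E$ is $(p\vee y)\vee(q\vee y)$, taken in $[y,\one]$. If two elements of $P$ have an upper bound in $Q\setminus E$, then they lie in $[\zero,x]$, where joins in $P$ and $Q$ agree. So joins in $P$, and likewise in $Q$, remain joins. Thus $P\cup Q$ is a lattice.

If $u<v$ is not a crossing pair, then $[u,v]$ is an interval of $P$ or $Q$ with its original weights. Let $(u,v)$ be a crossing pair. A chain from $u$ to $v$ within $E$ has exactly one step that is a crossing pair, and a chain that leaves $E$ has none. So~\eqref{eq:K} gives $K^c_{[u,v]}=K^a_{[u,v]}+K^b_{[u,v]}$.
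\end{proof}

Gluing on an $A$-lattice raises weights. To lower them we need lattices that are admissible with a negative weight, and whether these exist depends on the primitive elements of $A$. Let $r$ be the least $m\ge2$ such that $cM_m\in A$ for some positive integer $c$, with $r=\infty$ if there is none. Over $\mathbb{F}_p$ we have $r=2$. Set $\rho=1$ if $r=2$, and $\rho=r$ otherwise.

\begin{lem}\label{lem:low}
For $k<r$ we have $A_k=\kk M_1^k$.
\end{lem}

\begin{proof}
This is clear for $k\le1$. Let $2\le k<r$, so that $\kk$ is $\Z$ or $\QQ$, and let $g\in A_k$. By induction, the component of $\Delta g$ of bidegree $(i,k-i)$, for $0<i<k$, is $c_iM_1^i\otimes M_1^{k-i}$. Pairing with $h_1^i\otimes h_1^{k-i}$ gives $c_i\,i!\,(k-i)!=g(h_1^k)$. Hence $k!\,g-g(h_1^k)M_1^k$ is primitive. It is therefore a multiple of $M_k$, and is zero as $k<r$. So $g$ is a rational multiple of $M_1^k$, with factor $g(h_k)\in\kk$.
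\end{proof}

\begin{lem}\label{lem:neg}
For each $m\geq\rho$ there is a graded lattice $R_m$ of rank $m$ such that the weighting with value $-1$ at $(\zero,\one)$ and $1$ elsewhere is admissible.
\end{lem}

\begin{proof}
We need $F_{R_m}-2M_m\in A$, and the flag function of every other interval in $A$. For $m=1$ take $B_1$. For $m\ge2$ it is enough to find such a lattice $W$ with $F_W-jM_m\in A$ for some integer $j\geq2$. Indeed, gluing $B_m$ at $(\zero,\one)$ adds $M_1^m-M_m$ to the flag function, and so lowers $j$ by one. For $m=r$, with $cM_r\in A$, take $W=B_r$ and $j=2c$.

Now let $m>r$, so that $m\geq3$, and suppose that $R=R_{m-1}$ has been found. In $T=B_1\times R$ mark the atom $x=(\one,\zero)$ and the coatom $y=(\zero,\one)$. The intervals $[x,\one]$ and $[\zero,y]$ are copies of $R$. Apart from these two and $T$ itself, every interval of $T$ has its flag function in $A$.

Consider the graph with vertices $B,B'$ and $T_i,x_i,y_i$ for $i=1,2,3$, in which $x_i$ and $y_i$ are each joined to $T_i$, $B$ and $B'$. Since free groups are residually finite, it has a finite cover $\Gamma$ with no cycle of length at most $8$. Let $d$ be the degree of this cover. Take a copy of $T$ for each of the $3d$ vertices over the $T_i$, and a copy of $B_m$ for each of the $2d$ vertices over $B$ and $B'$. Call these the {\sl pieces}.

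Form $W$ by identifying the least elements of all pieces, and also their greatest elements, and then making the following identifications. For each vertex over an $x_i$, identify the marked atom of the adjacent copy of $T$ with one atom in each of the two adjacent copies of $B_m$. Use three different atoms in each copy of $B_m$. Do the same with coatoms for the vertices over the $y_i$.

Call an element {\sl proper} if it is not $\zero$ or $\one$. A proper element lying in more than one piece is an atom or a coatom. So the union of the orders of the pieces is a graded partial order, in which every chain lies in a piece. Two pieces share at most one proper element, as $\Gamma$ has no $4$-cycle.

If $W$ were not a lattice, some $p,q$ would have two distinct minimal upper bounds $u,v$. These four elements are distinct and proper. Choose pieces containing $\{p,u\}$, $\{u,q\}$, $\{q,v\}$ and $\{v,p\}$. This gives a closed walk of length $8$ in the incidence graph of pieces and proper elements, which is $\Gamma$ with leaves attached. The walk therefore lies in a tree. It visits each of $p,u,q,v$ only once, so the four pieces coincide. This is impossible, since each piece is a lattice.

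If $u$ is a shared atom, then $[u,\one]$ consists of $R$ and two copies of $B_{m-1}$ glued at their ends. Its flag function is $F_R+2M_1^{m-1}-2M_{m-1}\in A$. The same holds for $[\zero,v]$ when $v$ is a shared coatom. Every other interval, except $W$, is an interval of one piece with flag function in $A$. Finally, correcting for the chains that lie in several pieces,
$$
 F_W\ =\ 3d\,M_1F_R+2d\,M_1^m-(5d-1)M_m-6d\,(M_{(1,m-1)}+M_{(m-1,1)}).
$$
Modulo $A$ we have $M_1F_R\equiv2M_1M_{m-1}=2(M_m+M_{(1,m-1)}+M_{(m-1,1)})$. Hence $F_W\equiv(d+1)M_m$, and $d+1\geq2$.
\end{proof}

\begin{defn}
Let $L$ and $L'$ be $A$-lattices, $m\geq1$, and $\psi\colon L\times L'\to\Z$ a function. A {\sl block of type $(L,m,L')$ and weight $\psi$} is a graded lattice with elements $x<y$ such that $[\zero,x]=L$, $[y,\one]=L'$ and $\rk y-\rk x=m$, and for which the weighting equal to $\psi$ on crossing pairs and to $1$ elsewhere is admissible.
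\end{defn}

The lattice $L\times B_m\times L'$ is a block of constant weight $1$. By Lemma~\ref{lem:glue}, gluing two blocks of the same type adds their weights.

\begin{prop}\label{prop:block}
If $m\geq\rho$, there is a block of type $(L,m,L')$ and weight $\psi$ for all $L$, $L'$ and $\psi$.
\end{prop}

\begin{proof}
Fix $n=\rk L+m+\rk L'$, and use downward induction on $m\le n$. Put $Q=L\times L'$ and give $Q\times R_m$ the product weighting, which is admissible. Let $I=Q\times\{\zero\}$ and $J=Q\times\{\one\}$. The weights are $-1$ on the comparable pairs in $I\times J$, and $1$ elsewhere.

Let $u<v$ with $u\in I$ and $v\in J$, and call $\rk v-\rk u\geq m$ the {\sl gap} of this pair. The intervals $[\zero,u]\subseteq I$ and $[v,\one]\subseteq J$ are $A$-lattices with unit weights, so we may glue a block along the frame at $(u,v)$. Afterwards $I$ is still a lower ideal, $J$ is still an upper ideal, and all weights outside $I\times J$ are $1$. We may therefore repeat this operation.

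At a pair of gap $m$, gluing a block of constant weight $1$ raises the weight of that pair by one, and otherwise alters only pairs of larger gap. So we can first give the pairs of gap $m$ any weights that are at least $-1$. At a pair of larger gap, induction provides a block whose weight is any given integer on that pair and zero on its other crossing pairs. So we can then give the pairs of larger gap arbitrary weights.

Let $q=(\one_L,\zero_{L'})$, $x=(q,\zero)$ and $y=(q,\one)$, so that $[\zero,x]=L$ and $[y,\one]=L'$. Prescribe $\psi$ on the crossing pairs of this frame, and $1$ on the remaining pairs in $I\times J$. This gives a block whenever $\psi(\one_L,\zero_{L'})\geq-1$. Every $\psi$ is a sum of such functions.
\end{proof}

\section{Lattices from cycles}

Let $A'\subseteq A$ be the span of the flag functions of $A$-lattices. It is a subalgebra containing $M_1$, and we must show that $A'=A$. We first represent an element of $A_n$ by a weighted lattice in which only the pairs $(x,\one)$ have weights other than $1$. We then correct these weights with blocks.

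Let $\iota_k$ be the linear map on $\Qs$ that appends the part $k$ to the index of $M_\alpha$. Writing $\Delta f=\sum f'\otimes f''$, set $\partial_kf=\sum f''(h_k)\,f'$. Thus $\partial_k$ removes a last part equal to $k$, and kills the other $M_\alpha$. It preserves $A$. For $f$ homogeneous of positive degree, deconcatenation gives
\begin{equation}\label{eq:last}
 \Delta f-f\otimes1\ =\ \sum_{k\geq1}(1\otimes\iota_k)\,\Delta\partial_kf.
\end{equation}

\begin{defn}
Let $X$ be an $A$-lattice and $n\geq1$. An {\sl $n$-cycle} is an element $\xi=\sum\xi(y)\,y$ of $\kk X$, supported in ranks less than $n$, such that
$$
 K^\xi_x\ :=\ \sum_{y\geq x,\ \rk y<n}\xi(y)\,\iota_{n-\rk y}F_{[x,y]}\ \in\ A
 \qquad\text{for all }x\in X.
$$
Its {\sl value} is $K^\xi_{\zero}$.
\end{defn}

The $n$-cycles form a $\kk$-module. A cycle of $X$ is also a cycle, with the same value, of any $A$-lattice having $X$ as a lower interval. If $w\in X$ has rank $n$, its {\sl boundary} $\beta(w)=\sum_{y<w}y$ is an $n$-cycle with value $F_{[\zero,w]}\in A'$.

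\begin{lem}\label{lem:cycle}
Suppose that $A'_k=A_k$ for $k<n$. Then every $f\in A_n$ is the value of an $n$-cycle that vanishes in rank $n-k$ whenever $\partial_kf=0$.
\end{lem}

\begin{proof}
For an $A$-lattice $X$, the map $\delta y=\sum_{x\le y}x\otimes F_{[x,y]}$ makes $\kk X$ a right $A$-comodule. By Lemma~\ref{lem:comod} of the appendix, for some $X$ there is a graded comodule map $s\colon A_{<n}\to\kk X$ with $s(1)=\zero$. Let $\xi=\sum_{k\geq1}s(\partial_kf)$. By~\eqref{eq:last},
$$
 \sum_xx\otimes K^\xi_x\ =\ \sum_k(1\otimes\iota_k)\,\delta s(\partial_kf)
 \ =\ (s\otimes1)(\Delta f-f\otimes1).
$$
The right side lies in $\kk X\otimes A$, and its coefficient of $\zero$ is $f$.
\end{proof}

\begin{lem}\label{lem:real}
Let $n\geq\rho$, and let $\xi$ be an $n$-cycle of $X$ whose coefficients are images of integers. Suppose that in ranks greater than $n-\rho$ it agrees with the indicator function of the lower ideal generated by a set $C$, possibly empty, of elements of rank $n-1$. Then the value of $\xi$ lies in $A'$.
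\end{lem}

\begin{proof}
Let $I=\{x\in X:\rk x\le n-\rho\}$. Take the union of $I$ with the lower ideal generated by $C$, and adjoin a new greatest element $\one$ of rank $n$. This is a ranked lattice $P$. Give each pair $(x,\one)$ the weight $\xi(x)$, lifted to $\Z$, and all other pairs the weight $1$. The function of $[x,\one]$ is then $K^\xi_x$, so this weighting is admissible. Its weights other than $1$ occur only at pairs $(x,\one)$ with $x\in I$.

By M\"obius inversion, choose integers $c_x$ for $x\in I$ with $\sum_{x\in I,\,x\geq u}c_x=1-\xi(u)$ for all $u\in I$. At each $(x,\one)$ with $x\in I$, glue one or more blocks of type $([\zero,x],\,n-\rk x,\,B_0)$, with constant weights $\pm1$ whose sum is $c_x$. They exist by Proposition~\ref{prop:block}. We obtain a lattice $W$ whose unit weighting is admissible. Every chain of $W$ lies in a block, or in $[\zero,z]\cup\{\one\}$ for some $z\in C$. These are graded of rank $n$, so $W$ is graded, and is an $A$-lattice.

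By Lemma~\ref{lem:glue}, $F_W$ is the value of $\xi$ plus the sum of the functions $K$ of the weighted blocks. A block of weight $1$ is an $A$-lattice. A block of weight $-1$ becomes an $A$-lattice when glued to two blocks of weight $1$. So all these functions lie in $A'$, and so does the value of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that (3) implies $A'_n=A_n$, which we do by induction on $n$. By Lemma~\ref{lem:low} we may assume that $n\geq r$. Let $f\in A_n$. Over $\QQ$ we clear the denominators of a cycle before using Lemma~\ref{lem:real}.

\smallskip
{\sl Case 1: $r=2$.} Here $\rho=1$, so Lemma~\ref{lem:real} applies, with $C$ empty, to the cycle of Lemma~\ref{lem:cycle}. This case includes $\kk=\mathbb{F}_p$.

\smallskip
{\sl Case 2: $\kk=\QQ$ and $r\geq3$, or $\kk=\Z$ and $r\geq4$.} Over $\Z$, Lemma~\ref{lem:low} gives $A_3=\Z M_1^3$, so~\eqref{eq:div} holds. For either ring, then, $\partial_1^jf=\sum f''(h_1^j)f'$ lies in $j!\,A$. Set
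$$
 g\ =\ \sum_{j\geq0}(-M_1)^j\,\frac{\partial_1^jf}{j!}\ \in\ A_n.
$$
As $h_1$ is primitive, $\partial_1$ is a derivation, and $\partial_1M_1=1$. Hence $\partial_1g=0$. By Lemma~\ref{lem:low}, $k!\,\partial_k=\partial_1^k$ on $A$ for $1\le k<r$, so $\partial_kg=0$ for these $k$. Lemmas~\ref{lem:cycle} and~\ref{lem:real}, again with $C$ empty, give $g\in A'$. Since $f-g\in M_1A_{n-1}\subseteq A'$, we have $f\in A'$.

\smallskip
{\sl Case 3: $\kk=\Z$ and $r=3$.} Now $A_2$ is spanned by $M_1^2=M_2+2M_{(1,1)}$. So every interval of rank $2$ in an $A$-lattice has two middle elements, and every $n$-cycle $\xi$ satisfies
\begin{equation}\label{eq:ridge}
 2\,\xi(y)\ =\ \sum_{z\gtrdot y}\xi(z)\qquad\text{when }\rk y=n-2.
\end{equation}
Let $\xi$ be a cycle of $X$ with value $f$. We add boundaries, which does not change the value modulo $A'$, until Lemma~\ref{lem:real} applies. Replacing $X$ by $X\times B_n$, we may assume that $X$ has rank at least $n$. We can then arrange that $\xi(z)\geq2|X|$ for every $z$ of rank $n-1$.

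Take a set $\Omega$ with a map $v\mapsto z_v$ to the elements of rank $n-1$, such that each $z$ has $\xi(z)$ preimages. For $y$ of rank $n-2$, let $\Omega_y=\{v:z_v>y\}$. Its size is at least $2|X|$, and is even by~\eqref{eq:ridge}. Choose perfect matchings of the sets $\Omega_y$, one after another, with no edge used twice. This is possible because each vertex lies on fewer than $|X|$ earlier edges. The graph of unused edges on $\Omega_y$ thus has minimum degree at least $|\Omega_y|/2$. Such a graph has a Hamiltonian cycle by Dirac's theorem~\cite{Di}, and hence a perfect matching.

For a chosen edge $e\subseteq\Omega$, let $y_e$ be the element whose matching contains it. In the $A$-lattice $X\times2^\Omega$, consider the cycle
$$
 \xi'\ =\ \xi-\sum_{v\in\Omega}\beta(z_v,\{v\})+\sum_e\beta(y_e,e).
$$
In rank $n-1$ the terms $(z,\emptyset)$ cancel, and so do the terms $(y,\{v\})$. What is left in this rank is the indicator function of $C=\{(x,e):x\lessdot y_e\}$.

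An element of rank $n-2$ below a member of $C$ has one of two forms. If it is $(x,\{v\})$, the members of $C$ above it correspond to the two middle elements of $[x,z_v]$. If it is $(w,e)$, they correspond to the two middle elements of $[w,y_e]$. By~\eqref{eq:ridge}, $\xi'$ is $1$ on these elements and $0$ on the rest of rank $n-2$. As $\rho=3$, Lemma~\ref{lem:real} applies to $\xi'$, and $f\in A'$.
\end{proof}

\section{Euler relations of higher order}

Fix $N\geq2$ and $1\le d\le\infty$, and let $\zeta$ be a primitive $N$th root of unity.

\begin{defn}
A graded poset is {\sl Eulerian of order $N$ up to rank $d$} if
\begin{equation}\label{eq:NEuler}
 \sum_{x\le z_1\le\dots\le z_{N-1}\le y}\zeta^{\,\rk z_1+\dots+\rk z_{N-1}}\ =\ 0
\end{equation}
whenever $x<y$ and $\rk y-\rk x\le d$. When $d=\infty$ we omit it.
\end{defn}

By Galois conjugation, this does not depend on $\zeta$. For $N=2$ it is the usual Eulerian condition. For prime $N$ it says that the rank sums of these multichains are equidistributed modulo $N$.

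We now take complex coefficients in $NC$ and $\Qs$. Let $H(t)=\sum_{k\geq0}h_kt^k$, and define
$$
 \chi^\zeta(t)\ =\ \sum_{n\geq0}\chi^\zeta_nt^n\ =\ H(\zeta^{N-1}t)\cdots H(\zeta t)\,H(t).
$$
Up to a power of $\zeta$, the sum in~\eqref{eq:NEuler} is $F_{[x,y]}(\chi^\zeta_n)$, where $n=\rk y-\rk x$. For a nonempty set $U$ of primitive $N$th roots of unity, let $\cJ_{U,d}$ be the ideal generated by the $\chi^\zeta_n$ with $\zeta\in U$ and $1\le n\le d$.

Let $\vartheta_\zeta$ be the algebra endomorphism of $NC$ with $H(t)\mapsto H(\zeta t)^{-1}H(t)$. Its image is the higher order peak algebra of Krob and Thibon~\cite{KT}. Let $\Pi_\zeta\subseteq\Qs$ be the image of its transpose. Then $\Pi_{-1}$ is Stembridge's peak algebra (see~\cite{KT,ABS}). For other $\zeta$, see also the extended peak functions of Grinberg and Vassilieva~\cite{GV}.

\begin{thm}\label{thm:N}
Let $U$ be a nonempty set of primitive $N$th roots of unity.
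\begin{enumerate}
\item $\cJ_{U,d}$ is a Hopf ideal, generated by those of its defining elements $\chi_n^\zeta$ for which $N$ divides $n$. The Hilbert series of $NC/\cJ_{U,d}$ is
$$
 \Bigl(1-\frac{t}{1-t}+|U|\sum_{1\le k\le d/N}t^{kN}\Bigr)^{-1}.
$$
\item $(NC/\cJ_{U,\infty})^*=\bigcap_{\zeta\in U}\Pi_\zeta$.
\item If $U$ consists of all primitive $N$th roots of unity, then $\cJ_{U,d}$ is the ideal of all linear relations on the flag numbers of the posets that are Eulerian of order $N$ up to rank $d$. The lattices among them satisfy no further relations.
\end{enumerate}
\end{thm}

For $|U|=1$ and $d=\infty$, the series in (1) is the one found in~\cite{KT}.

\begin{proof}
(1) The series $\chi^\zeta(t)$ is a product of group-like series. So $\Delta\chi^\zeta_n=\sum_{i+j=n}\chi^\zeta_i\otimes\chi^\zeta_j$, and $\cJ_{U,d}$ is a Hopf ideal. The identity $\chi^\zeta(\zeta t)H(t)=H(t)\chi^\zeta(t)$ shows that $(\zeta^n-1)\chi^\zeta_n$ lies in the ideal generated by $\chi^\zeta_1,\dots,\chi^\zeta_{n-1}$. So only degrees divisible by $N$ are needed.

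Use the free generators $g_1=h_1$ and $g_k=h_k-h_1^k/k!$ for $k\geq2$, so that
$$
 H(t)\ =\ e^{g_1t}+\sum_{k\geq2}g_kt^k.
$$
Among words of a given degree, call a word larger if it has fewer letters other than $g_1$. Break ties lexicographically, with $g_1<g_2<\cdots$. This order is compatible with multiplication.

Let $m$ be a positive multiple of $N$. The word $g_1^m$ does not occur in $\chi^\zeta_m$, as $\sum_{i=0}^{N-1}\zeta^i=0$. The next largest words are $g_m,\ g_{m-1}g_1,\ \dots,\ g_2g_1^{m-2}$. For $0\le j\le N-2$, the coefficient of $g_{m-j}g_1^j$ in $\chi^\zeta_m$ is
$$
 \frac1{j!}\sum_{i=0}^{N-1}\zeta^{i(m-j)}\Bigl(\frac{\zeta^i-1}{\zeta-1}\Bigr)^j
 \ =\ \frac{N}{j!\,(\zeta-1)^j}.
$$
Note that $|U|\le N-1$. For $\zeta\in U$ and $0\le j<|U|$, these numbers form an invertible matrix, by Vandermonde's determinant. So the span of the $\chi^\zeta_m$, for $\zeta\in U$, has a basis with leading words $g_{m-j}g_1^j$ for $0\le j<|U|$.

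As $m$ and $j$ vary, these words have distinct first letters, none equal to $g_1$, and all their other letters are $g_1$. So there are no overlaps or inclusions among them. In this situation the diamond lemma~\cite{Be} says that the words with no leading word as a factor form a basis of the quotient. Such a word is a power of $g_1$ followed by a sequence of factors $g_kg_1^b$, with $k\geq2$, none of which begins with a leading word. These factors are counted by
$$
 G(t)\ =\ \frac1{1-t}\Bigl(\frac{t^2}{1-t}-|U|\sum_{1\le k\le d/N}t^{kN}\Bigr).
$$
The Hilbert series is $(1-t)^{-1}(1-G(t))^{-1}$, as claimed.

(2) It suffices to show that $\ker\vartheta_\zeta=\cJ_{\{\zeta\},\infty}$. The product $\vartheta_\zeta(\chi^\zeta(t))$ telescopes to $1$, so the kernel contains this ideal. Modulo words of length at least two, $\chi^\zeta_m\equiv Nh_m$ when $N$ divides $m$, and $\vartheta_\zeta(h_n)\equiv(1-\zeta^n)h_n$. Hence the $h_\alpha$ with no part divisible by $N$ span the quotient, and their images under $\vartheta_\zeta$ are linearly independent. This gives equality.

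(3) The generators of $\cJ_{U,d}$ are permuted by the Galois group of $\QQ(\zeta)$. So $\cJ_{U,d}$ is the complex span of a rational Hopf ideal, which does not contain $h_1$ by (1). Its relations hold for the rank selection operators of a poset exactly when~\eqref{eq:NEuler} holds up to rank $d$. Now apply Corollary~\ref{cor:dual}.
\end{proof}

In particular, the flag functions of the Eulerian lattices of order $N$ span $\bigcap_\zeta\Pi_\zeta$, the intersection over all primitive $N$th roots of unity. Its Hilbert series is
$$
 \frac{1-t^N}{1-t-t^2-\dots-t^N+(\varphi(N)-1)\,t^N},
$$
where $\varphi$ is Euler's function. By Example~\ref{ex:Z}, their integer span consists of all elements of this algebra with integer coefficients.

\begin{example}{\sl Order two.}\quad
Here $\chi^{-1}_n=\sum_{i+j=n}(-1)^ih_ih_j$. Part (2) is the duality of~\cite[Theorem~5.4]{BMSW}, and part (3) with $d=\infty$ is the theorem of Bayer and Billera for Eulerian lattices. Finite $d$ gives the classes studied in~\cite{Eh2}. For $d=2$ the ideal is generated by $2h_2-h_1^2$, and its annihilator is the algebra of shifted quasi-symmetric functions~\cite[Theorem~5.7]{BMSW}. This algebra is therefore spanned by the flag functions of the lattices in which every interval of rank $2$ has two middle elements.
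\end{example}

\begin{example}{\sl Order three.}\quad
In rank $3$, condition~\eqref{eq:NEuler} says that an interval has equally many atoms and coatoms, say $k$, with $3k-3$ covers between them. The span of the flag functions of Eulerian posets of order $3$ has Hilbert series
$$
 \frac{1-t^3}{1-t-t^2}\ =\ 1+t+2t^2+2t^3+4t^4+6t^5+10t^6+\cdots.
$$
\end{example}

\appendix
\section{Comodules}

Let $A$ be a Hopf subalgebra of $\Qs$ containing $M_1$. The antipode $S$ preserves $A$, by its usual recursion, and $S^2=1$ since $\Qs$ is commutative. Each $A_{\le n}$ is a right $A$-comodule under $\Delta$. For an $A$-lattice $X$, equation~\eqref{eq:Hopf} shows that $\delta y=\sum_{x\le y}x\otimes F_{[x,y]}$ makes $\kk X$ a graded right comodule, and that $\kk(Y\times X)=\kk Y\otimes\kk X$ as comodules.

The following lemma is a version of the familiar fact that a faithful representation of an algebraic group generates the regular one. The invariant elements in its proof come from the fundamental theorem of Hopf modules~\cite[Chapter~IV]{Sw}.

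\begin{lem}\label{lem:comod}
Suppose that $A_{\le n}$ is spanned by flag functions of $A$-lattices. Then there are an $A$-lattice $X$ and a graded comodule map $s\colon A_{\le n}\to\kk X$ with $s(1)=\zero$.
\end{lem}

\begin{proof}
For $n=0$ take $X=B_0$. Let $n\geq1$, and let $s_0\colon A_{<n}\to\kk X_0$ be given by induction. Let $Y$ be a product of finitely many $A$-lattices whose flag functions span $A_n$. For $y\in Y$ of rank $n$, set
$$
 c_y\ =\ \sum_{x\le y}x\otimes S(F_{[x,y]})\ \in\ \kk Y\otimes A.
$$
As $S$ reverses the coproduct,
$$
 \delta c_y\ =\ \sum_{w\le x\le z\le y}w\otimes S(F_{[z,y]})\otimes F_{[w,x]}\,S(F_{[x,z]})\ =\ c_y\otimes1,
$$
because the sum over $x$ vanishes unless $w=z$.

The elements $S(F_{[\zero,y]})$ span the free module $A_n$. For each $f$ in a basis of $A_n$, we may therefore choose a linear combination $c_f$ of the $c_y$ with $\zero\otimes f-c_f\in\kk Y\otimes A_{<n}$. Define $\tau(f)=\zero\otimes f-c_f$ on this basis, and $\tau(g)=\zero\otimes g$ for $g\in A_{<n}$. Since $\delta c_f=c_f\otimes1$, we have
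$$
 \delta\tau(f)\ =\ \zero\otimes\Delta f-c_f\otimes1\ =\ (\tau\otimes1)\Delta f.
$$
So $\tau\colon A_{\le n}\to\kk Y\otimes A_{<n}$ is a graded comodule map. Take $X=Y\times X_0$ and $s=(1\otimes s_0)\tau$.
\end{proof}

\end{document}
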